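\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\newtheorem{lemma}[equation]{Lemma}
\numberwithin{equation}{section}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\diag}{diag}
\newcommand{\reg}{{\mathrm{reg}}}
\newcommand{\CA}{{\mathcal A}}
\newcommand{\CN}{{\mathcal N}}
\newcommand{\bN}{{\overline{\mathcal N}}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\BF}{{\mathbb F}}
\newcommand{\FS}{{\mathfrak S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\inv}{^{-1}}
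\newcommand{\genby}[1]{\langle#1\rangle}

\begin{document}
\title[Regular eigenvalues of reflection cosets]{Regular eigenvalues and regular degrees of reflection cosets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

Let $V$ be a vector space of finite dimension $r$ over an algebraically closed field $K$ of characteristic zero, let $G\subset\GL(V)$ be a non-trivial finite group generated by (pseudo)reflections, and let $\CN$ be its normaliser in $\GL(V)$. A vector is \emph{regular} if it avoids every reflecting hyperplane. For $\gamma\in\CN$, we call $\zeta\in K^\times$ a \emph{regular eigenvalue} of the coset $G\gamma$ if $g\gamma v=\zeta v$ for some $g\in G$ and some regular $v$. Springer's theory of regular elements \cite{Sp} can be applied to a coset only when such an eigenvalue is available. Bonnaf\'e, Lehrer and Michel \cite[7.1, 7.2]{BLM}, and independently Malle \cite{Ma}, proved that one exists after $\gamma$ is multiplied by a suitable element of the centraliser of $G$, and that no such correction is needed if $V$ is irreducible under $\genby{G,\gamma}$. Both proofs rest on the classification of reflection cosets (cf.\ \cite[3.13]{BMM}). In this paper we strengthen that theorem in three directions.

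First, we count the regular eigenvalues. Suppose that $V$ is irreducible under $\genby{G,\gamma}$, and that $G$ has $N$ reflections and $N^*$ reflecting hyperplanes. Theorem \ref{count} identifies the regular eigenvalues with the zeros of an explicit rational function, and shows that there are at least
$$N-N^*+2r\;\geq\;2r$$
of them. The bound $N-N^*+2r$ is attained in every rank. The proof makes no use of any classification, so it also provides a case-free proof of the existence theorem.

Second, we show that regular eigenvalues come in complete families attached to the degrees. Let $d_i$ be the degrees of basic invariants of $G$ which are eigenvectors of $\gamma$, with eigenvalues $\eps_i$. For well-generated irreducible $G$ it is shown in \cite[6.3]{BLM} that all solutions of $\eps_i\zeta^{d_i}=1$ are regular when $d_i$ is the largest degree, which gives twisted Coxeter elements. We prove, with no assumption on the generation of $G$ and again without case analysis, that \emph{every} regular eigenvalue solves an equation $\eps_i\zeta^{d_i}=1$ all of whose solutions are regular (Theorem \ref{degrees} and Corollary \ref{coxeter}). For $\gamma=1$ it follows that every irreducible reflection group has a degree which is a regular number. This is the hypothesis of Bessis' theorem on presentations of braid groups \cite[0.1]{Be}; in {\sl loc.\ cit.} its validity is read off from the classification.

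Third, we reverse the quantifiers in the existence theorem. When $G$ is irreducible we find a single regular vector $v$, independent of $\gamma$, such that every coset $G\gamma$ has an element with eigenvector $v$. There is exactly one group for which this is impossible, namely $G(4,2,2)$ (Theorem \ref{whole}; see Corollary \ref{general} for reducible groups). The main tool is an extension of the regularity criterion of \cite{LS,LM,BLM} from one automorphism to an arbitrary group of automorphisms. It implies that a subgroup of $\CN/G$ fixes a regular orbit as soon as each of its elements does (Theorem \ref{criterion}). This third result, unlike the others, uses one fact from the Shephard--Todd list, which we have not been able to avoid: a primitive reflection group of rank at least $3$ has pairwise distinct degrees.

Our method combines the comparison of $G$ with its parabolic subgroups, due to \cite{L,BLM}, with a summation of the regularity criterion over all eigenvalues. For any one irreducible coset, the first two results could be tested against the lists of regular numbers in \cite{Sp,Co,BLM}, and the untwisted existence of regular degrees is known in this way. We have not found the general statements, or case-free proofs of these special cases, in the literature. In an appendix we show that the hypothesis on the characteristic cannot be dropped.

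\section{Background and Notation}

Unless the contrary is stated, we assume that $V^G=0$. Let $\CA$ be the set of reflecting hyperplanes. For $H\in\CA$ let $L_H$ be a linear form with kernel $H$, and $e_H$ the order of the pointwise stabiliser of $H$ in $G$. Thus $N^*=|\CA|$ and $N=\sum_H(e_H-1)$. Write $V_\reg$ for the set of regular vectors, and $G_u$, $\CN_u$ for the stabilisers of $u\in V$ in $G$ and $\CN$. By Steinberg's theorem \cite{St}, $G_u$ is generated by the reflections which fix $u$. The symbol $\doteq$ means equality up to a factor in $K^\times$.

The group $G$ is a product of irreducible reflection groups, and its centraliser in $\GL(V)$ is a torus, of finite index in $\CN$. Hence \emph{every subgroup of $\CN$ acts semisimply on every rational $\CN$-module}. We use this without further comment.

Let $S$ be the algebra of polynomial functions on $V$. We regard $S\otimes V$ as the space of polynomial vector fields, and say that a field with homogeneous coefficients of degree $m+1$ has \emph{codegree} $m$. Put
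$$Y=S^G_+/(S^G_+)^2,\qquad D=(S\otimes V)^G/S^G_+\,(S\otimes V)^G .$$
These are graded $r$-dimensional modules for $\bN:=\CN/G$. By choosing $\CN$-stable graded complements we view $Y$ and $D$ as subspaces of $S^G$ and $(S\otimes V)^G$. Let $P_1,\dots,P_r$ and $\theta_1,\dots,\theta_r$ be homogeneous bases of $Y$ and $D$. The degrees $d_i$ of the $P_i$ and the codegrees $d_j^*$ of the $\theta_j$ are the \emph{degrees} and \emph{codegrees} of $G$.

The following facts are classical (see \cite{OS}, or \cite[\S2]{BLM}), and do not require $V^G=0$. We have $S^G=K[P_1,\dots,P_r]$, so that $V/G\simeq Y^*$ equivariantly for $\CN$. The $dP_i$ and the $\theta_j$ are $S^G$-bases of $(S\otimes V^*)^G$ and $(S\otimes V)^G$ respectively, and
\begin{equation}\label{dets}
\det(dP_1,\dots,dP_r)\doteq\prod_{H\in\CA}L_H^{e_H-1},\qquad
\det(\theta_1,\dots,\theta_r)\doteq\prod_{H\in\CA}L_H .
\end{equation}
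Comparing degrees gives
\begin{equation}\label{sums}
\sum_i d_i-\sum_j d_j^*=(N+r)-(N^*-r)=N-N^*+2r .
\end{equation}
The complement of $V_\reg/G$ in $V/G$ is defined by the discriminant $\Delta=\prod_HL_H^{e_H}\in S^G$.

As $V^G=0$, no codegree is negative, and the component of codegree $0$ of $D$ is $\End_G(V)$. It contains the Euler field $x\mapsto x$, which is fixed by $\CN$.

For $\zeta\in K^\times$ let $[\zeta]$ be the image of $\zeta\inv\Id_V$ in $\bN$. It multiplies $P_i$ by $\zeta^{d_i}$ and $\theta_j$ by $\zeta^{d_j^*}$. The elements $[\zeta]$ form a central subgroup $\Lambda$ of $\bN$, of finite index if $G$ is irreducible. When an element $\gamma\in\CN$ is given, we write $\bar\gamma$ for its image in $\bN$, and choose the bases so that $\gamma P_i=\eps_iP_i$ and $\gamma\theta_j=\eps_j^*\theta_j$.

\begin{definition}
A subgroup $A$ of $\bN$ is \emph{regular} if it fixes a point of $V_\reg/G$. An element of $\bN$ is \emph{regular} if the subgroup it generates is. For any subgroup $A$ we put
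$$a(A)=\dim Y^A,\qquad b(A)=\dim D^A .$$
\end{definition}

Thus $\zeta$ is a regular eigenvalue of $G\gamma$ exactly when $[\zeta]\bar\gamma$ is regular. A positive integer $d$ is a \emph{regular number} if the image in $\Lambda$ of the group $\mu_d$ of $d$-th roots of unity is regular. A regular number is \emph{maximal} if it divides no other regular number.

\section{Parabolic subgroups}

For $u\in V$, let $Y_u$ and $D_u$ be the analogues of $Y$ and $D$ for the reflection group $G_u$ acting on $V$. They are $\CN_u$-modules. The next lemma is a special case of \cite[4.3]{BLM} and its proof, which we recall.

\begin{lemma}\label{compare}
Let $u\in V$.
\begin{enumerate}
\item[(i)] There are isomorphisms of $\CN_u$-modules $Y\simeq Y_u$ and $D\simeq D_u$. If $u$ is regular, they are the maps $Y\to V^*$, $P\mapsto dP(u)$, and $D\to V$, $\theta\mapsto\theta(u)$.
\item[(ii)] Every $G_u$-invariant polynomial vector field is a linear combination of $\theta_1,\dots,\theta_r$ whose coefficients are rational functions defined at $u$.
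\end{enumerate}
\end{lemma}

\begin{proof}
Realise $D_u$ as an $\CN_u$-stable graded subspace of $(S\otimes V)^{G_u}$, with homogeneous basis $(\theta_k^u)$, and write $\theta_j=\sum_kq_{kj}\theta_k^u$ with $q_{kj}\in S^{G_u}$. By (\ref{dets}) for $G$ and $G_u$, we have $\det(q_{kj})\doteq\prod_{H\not\ni u}L_H$, which does not vanish at $u$. This proves (ii). It also shows that the $\CN_u$-equivariant map $S^{G_u}\otimes D_u\to D_u$, $f\otimes\theta\mapsto f(u)\theta$, restricts to an isomorphism on $D$. The same argument with the forms $dP_i$ deals with $Y$.
\end{proof}

We shall also use the decomposition $V=V^{G_u}\oplus V'$, where $V'$ is the unique $G_u$-stable complement of $V^{G_u}$. Both summands are stable under $\CN_u$. The projection $p_u:V\to V'$ is therefore a vector field of codegree $0$ which is invariant under $\CN_u$.

\section{Regularity}

For cyclic $A$, the equivalence of (1), (3) and (4) below is \cite[5.5]{BLM}, which extends the criterion of \cite{LS,LM}. The use of the field $p_u$ is adapted from the proof given there.

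\begin{theorem}\label{criterion}
Let $A$ be any subgroup of $\bN$. Then $a(A)\leq b(A)$, and the following are equivalent.
\begin{enumerate}
\item[(1)] $A$ is regular.
\item[(2)] Every element of $A$ is regular.
\item[(3)] The $A$-modules $D$ and $Y^*$ are isomorphic.
\item[(4)] $a(A)=b(A)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (1) implies (2). Assume (2). Each $t\in A$ has a representative in $\CN$ which fixes a regular vector, so by Lemma \ref{compare}(i) the traces of $t$ on $D$ and on $Y^*$ agree. Semisimple modules with the same character are isomorphic in characteristic zero, whence (3). Semisimplicity also shows that (3) implies (4).

It remains to prove that $a(A)\leq b(A)$, with equality only for regular $A$. Among the vectors $u$ whose orbit $Gu$ is fixed by $A$ (the zero vector is one), choose one with $|G_u|$ minimal. Let $B$ be the stabiliser of $u$ in the preimage of $A$ in $\CN$. Then $B$ maps onto $A$, and Lemma \ref{compare}(i) gives $a(A)=\dim Y_u^B$ and $b(A)=\dim D_u^B$.

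We have $Y_u=(V^{G_u})^*\oplus Y'$, where $Y'$ is the analogue of $Y$ for $G_u$ acting on $V'$. We claim that $(Y')^B=0$. If not, $B$ fixes a non-zero point of $V'/G_u\simeq (Y')^*$, so there is $w\in V'\setminus\{0\}$ with $Bw\subset G_uw$. Then $A$ fixes the orbit of $u+\lambda w$ for each $\lambda\in K$. For all but finitely many $\lambda$, the stabiliser of this vector in $G$ is $G_u\cap G_w$. This is a proper subgroup of $G_u$, because $w\notin V^{G_u}$, and we have contradicted the choice of $u$. Hence
$$a(A)=\dim (V^{G_u})^B .$$

The component of codegree $-1$ of $D_u$ is $V^{G_u}$, so $b(A)\geq a(A)$. Suppose that $A$ is not regular, so that $V'\neq0$. The fields of codegree $0$ in $S^{G_u}_+(S\otimes V)^{G_u}$ take their values in $V^{G_u}$, and $p_u$ does not. Thus $p_u$ gives a non-zero element of codegree $0$ in $D_u^B$, and $b(A)>a(A)$.
\end{proof}

We need one more property of regular subgroups. For cyclic $A$ it is the inequality $N\geq N^*$ for the centraliser of a regular element, whose degrees and codegrees were determined in \cite{Sp,DL,LS}. We give a direct proof which applies to all $A$.

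\begin{lemma}\label{positive}
Let $A$ be a regular subgroup of $\bN$, and put $a=a(A)=b(A)$. Choose the bases so that $P_1,\dots,P_a$ span $Y^A$ and $\theta_1,\dots,\theta_a$ span $D^A$. Then
$$\sum_{i=1}^a d_i-\sum_{j=1}^a d_j^*\;\geq\;2a\;>\;0 .$$
\end{lemma}

\begin{proof}
We have $a\geq1$, since $D^A$ contains the Euler field. We may take $\theta_{a+1},\dots,\theta_r$ to span the $A$-stable complement of $D^A$ in $D$. Let $v$ be a regular vector whose orbit is fixed by $A$, let $B$ be its stabiliser in the preimage of $A$, and put $E=V^B$. For $x\in E$, evaluation at $x$ is a $B$-equivariant map $D\to V$. So $\theta_j(x)$ lies in $E$ for $j\leq a$, and in the $B$-stable complement of $E$ for $j>a$.

If $x\in E$ is regular, then by Lemma \ref{compare}(i) the $\theta_j(x)$ with $j\leq a$ form a basis of $E$, and the restrictions of the $dP_i(x)$ with $i\leq a$ form a basis of $E^*$. Hence $\dim E=a$, and the polynomial functions on $E$
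$$\delta=\det(\theta_1|_E,\dots,\theta_a|_E),\qquad
J=\det\bigl(d(P_1|_E),\dots,d(P_a|_E)\bigr)$$
vanish at no regular point. They are homogeneous, of degrees $\sum_{j\leq a}(d_j^*+1)$ and $\sum_{i\leq a}(d_i-1)$. It suffices to prove that $\delta$ divides $J$.

Up to a scalar, $\delta$ is a product of powers of linear forms $\ell_X$ defining the hyperplanes $X=H\cap E$ ($H\in\CA$) of $E$. Fix such an $X$. We show that $\ell_X$ divides $J$ and that $\ell_X^2$ does not divide $\delta$. Let $u\in X$ lie only on those members of $\CA$ which contain $X$; such points are dense in $X$. By Steinberg's theorem $E\cap V^{G_u}=X$. Since $B\subset\CN_u$, we get $E=X\oplus(E\cap V')$, and $E\cap V'$ is a line.

Each linear form $dP_i(u)$ is $G_u$-invariant, and so vanishes on $V'$. Thus $J(u)=0$, and by density $\ell_X$ divides $J$.

Now let $\eta_1,\dots,\eta_{a-1}$ be constant fields forming a basis of $X$, and let $\eta_a=p_u$. These fields are $G_u$-invariant, they map $E$ into $E$, and their determinant on $E$ is $\doteq\ell_X$. By Lemma \ref{compare}(ii) we may write $\eta_k=\sum_{j=1}^rf_{kj}\theta_j$ with the $f_{kj}$ defined at $u$. Restrict to $E$ and project onto $E$ along its $B$-stable complement. The terms with $j>a$ disappear, and taking determinants we find $\ell_X\doteq\det(f_{kj})_{k,j\leq a}\cdot\delta$ in the local ring of $E$ at $u$. So $\ell_X^2$ does not divide $\delta$.
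\end{proof}

\section{Counting regular eigenvalues}

Given $\gamma\in\CN$, define the rational function
$$F_\gamma(x)=\frac{\prod_{i=1}^r(1-\eps_ix^{d_i})}{\prod_{\{j\,\mid\, d_j^*>0\}}(1-\eps_j^*x^{d_j^*})} .$$

\begin{theorem}\label{count}
Suppose that $V$ is an irreducible $\genby{G,\gamma}$-module. Then the zeros of $F_\gamma$ in $K$ are simple, and they are precisely the regular eigenvalues of $G\gamma$. The number of regular eigenvalues is
$$N-N^*+2r+\pi,$$
where $\pi\geq0$ is the number of poles of $F_\gamma$ in $K$, counted with multiplicity.
\end{theorem}

\begin{proof}
Let $\zeta\in K^\times$, and write $a(\zeta)$, $b(\zeta)$ for the values of $a$, $b$ on the group generated by $[\zeta]\bar\gamma$. Then $a(\zeta)$ is the number of $i$ with $\eps_i\zeta^{d_i}=1$, and $b(\zeta)$ is the number of $j$ with $\eps_j^*\zeta^{d_j^*}=1$. The contribution of codegree $0$ to $b(\zeta)$ is $\dim\End_{\genby{G,\gamma}}(V)$, which is $1$ by Schur's lemma. Each factor in $F_\gamma$ has simple roots, so the order of $F_\gamma$ at $\zeta$ is
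$$a(\zeta)-b(\zeta)+1 .$$
By Theorem \ref{criterion}, this is $1$ if $\zeta$ is regular and is at most $0$ otherwise. Since $F_\gamma(0)=1$, the first assertion follows. The number of zeros in $K$ minus the number of poles in $K$ is the degree of the numerator minus that of the denominator, and this is $N-N^*+2r$ by (\ref{sums}).
\end{proof}

\begin{remark}
As $N\geq N^*$, the coset has at least $2r$ regular eigenvalues. In particular we recover \cite[7.2]{BLM}. The general form \cite[7.1]{BLM} follows from this by decomposing $V$ into irreducible $\genby{G,\gamma}$-modules and rescaling $\gamma$ on each of them, as in \cite[7.4]{BLM}.
\end{remark}

\begin{example}
The bound $N-N^*+2r$ is attained exactly when $F_\gamma$ is a polynomial. For the symmetric group $\FS_{r+1}$ and $\gamma=1$ we have
$$F_\gamma(x)=(1-x^r)(1-x^{r+1})/(1-x),$$
and there are exactly $2r$ regular eigenvalues. For $G=G(de,e,r)$ with $d>1$ and $\gamma=\diag(\xi,1,\dots,1)$ with $\xi\in\mu_{de}$, the usual bases of $Y$ and $D$ (see \cite[Appendix 1]{BLM}) give $F_\gamma(x)=1-\xi^{-d}x^{rd}$. So the bound is sharp in every rank, and is also attained by non-trivially twisted cosets. Poles do occur: for $G_{13}$, with degrees $8,12$ and codegrees $0,16$, we have $F_1(x)=(1-x^{12})/(1+x^8)$.
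\end{example}

\section{Regular degrees and twisted Coxeter elements}

In this section $T$ is an abelian subgroup of $\bN$ which contains $\Lambda$. The basic example is $T=\genby{\bar\gamma,\Lambda}$. We choose the $P_i$ and $\theta_j$ to be eigenvectors of $T$, with characters $\chi_i$ and $\psi_j$. Each $\chi_i$ maps $\Lambda$ onto $K^\times$, so that
\begin{equation}\label{onto}
T=\Lambda\cdot\Ker\chi_i .
\end{equation}

\begin{theorem}\label{degrees}
Suppose that $V$ is irreducible under the preimage of $T$ in $\CN$.
\begin{enumerate}
\item[(i)] Every regular subgroup of $T$ is contained in a regular subgroup of the form $\Ker\chi_i$.
\item[(ii)] If $G$ is irreducible and $A$ is maximal among the regular subgroups of $T$, there is an equality of multisets
$$\{\Ker\chi_i\mid A\subset\Ker\chi_i\}=\{A\}\sqcup\{\Ker\psi_j\mid A\subset\Ker\psi_j,\ d_j^*>0\}.$$
\end{enumerate}
\end{theorem}

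Before giving the proof we draw two consequences. The first removes the hypothesis of well-generation from the existence of twisted Coxeter elements \cite[6.3]{BLM}, and shows that the hypothesis of \cite[5.9]{BLM} can always be met in the irreducible case.

\begin{corollary}\label{coxeter}
Suppose that $V$ is an irreducible $\genby{G,\gamma}$-module. Call an index $i$ \emph{regular} if every solution of $\eps_i\zeta^{d_i}=1$ is a regular eigenvalue of $G\gamma$.
\begin{enumerate}
\item[(i)] Every regular eigenvalue of $G\gamma$ satisfies $\eps_i\zeta^{d_i}=1$ for some regular index $i$.
\item[(ii)] Every regular number of $G$ divides $d_i$ for some regular index $i$.
\item[(iii)] There is a system of basic invariants, consisting of eigenvectors of $\gamma$, such that $\Delta$ is monic in one of them.
\end{enumerate}
\end{corollary}

\begin{proof}
Take $T=\genby{\bar\gamma,\Lambda}$. Since $\chi_i([\zeta]\bar\gamma)=\eps_i\zeta^{d_i}$, the index $i$ is regular whenever $\Ker\chi_i$ is. So (i) and (ii) follow by applying Theorem \ref{degrees}(i) to $\genby{[\zeta]\bar\gamma}$ and to the image of $\mu_d$.

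For (iii) we use the change of variables of \cite[1.6]{Be}. Let $A=\Ker\chi_i$ be regular. The regular points are dense in the linear space $(V/G)^A$, on which $P_i$ is a coordinate. So this space has a regular point $x$ with $P_i(x)=1$. If $\chi_k$ is non-trivial on $A$, then $P_k(x)=0$. If $k\neq i$ and $\chi_k$ is trivial on $A$, then $d_i$ divides $d_k$, and $\chi_k=\chi_i^{d_k/d_i}$ by (\ref{onto}); we replace $P_k$ by the eigenvector $P_k-P_k(x)P_i^{d_k/d_i}$. Now all the basic invariants except $P_i$ vanish at $x$, while $\Delta(x)\neq0$. Hence $\Delta$ involves a pure power of $P_i$. By homogeneity this is its leading term as a polynomial in $P_i$.
\end{proof}

The case $T=\Lambda$ of Theorem \ref{degrees}(ii) reads as follows.

\begin{corollary}\label{untwisted}
Let $G$ be irreducible and let $d$ be a maximal regular number. Then $d$ is a degree of $G$. More precisely, the multiset of degrees divisible by $d$ is obtained from the multiset of non-zero codegrees divisible by $d$ by adjoining one copy of $d$.
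\end{corollary}

\begin{proof}[Proof of Theorem \ref{degrees}]
Suppose first that $G$ is irreducible. Then $T/\Lambda$ is finite, and exactly one codegree is zero, namely that of the Euler field. Let $\lambda$ be a character of $T$ with $\lambda([\zeta])=\zeta^m$, where $m>0$. Then
\begin{equation}\label{kernel}
|\Ker\lambda|=cm,\qquad\text{where }c=|T/\Lambda|\,/\,|G\cap K^\times\Id_V| .
\end{equation}
A regular subgroup $A$ has $a(A)=b(A)\geq1$, so it lies in one of the finite groups $\Ker\chi_i$. It is therefore contained in a maximal regular subgroup, and (i) will follow from (ii).

Let $A$ be a maximal regular subgroup of $T$. Put
$$I=\{i\mid A\subset\Ker\chi_i\},\qquad I^*=\{j\mid A\subset\Ker\psi_j,\ d_j^*>0\},$$
and for $t\in T$ put
$$f(t)=|\{i\in I\mid\chi_i(t)=1\}|-|\{j\in I^*\mid\psi_j(t)=1\}| .$$
Then $f(t)=a(\genby{A,t})-b(\genby{A,t})+1$. By Theorem \ref{criterion} and the maximality of $A$, we have $f(t)=1$ for $t\in A$ and $f(t)\leq0$ for $t\notin A$. The function $f$ has finite support and is constant on the cosets of $A$. By (\ref{kernel}) and Lemma \ref{positive},
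$$|A|\sum_{t\in T/A}f(t)=c\Bigl(\sum_{i\in I}d_i-\sum_{j\in I^*}d_j^*\Bigr)>0 .$$
The sum on the left is thus a positive integer. One of its terms is $1$ and none of the others is positive, so all the others vanish. In other words, \emph{$f$ is the characteristic function of $A$}.

Let $T_0$ be the finite subgroup of $T$ generated by the $\Ker\chi_i$ ($i\in I$) and the $\Ker\psi_j$ ($j\in I^*$). Put $Q=T_0/A$, and regard these $\chi_i$ and $\psi_j$ as elements of the character group $Q^\vee$. For a cyclic subgroup $C$ of $Q^\vee$, let $n_C$ be the number of $i\in I$ such that $\chi_i$ generates $C$, minus the number of $j\in I^*$ such that $\psi_j$ generates $C$. The kernel of a generator of $C$ has characteristic function $|C|\inv\sum_{\lambda\in C}\lambda$, and the trivial subgroup of $Q$ has characteristic function $|Q|\inv\sum_{\lambda\in Q^\vee}\lambda$. Comparing the coefficients of $\lambda$ in our two expressions for $f$, we obtain
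\begin{equation}\label{fourier}
\sum_{C\ni\lambda}\frac{n_C}{|C|}=\frac1{|Q|}\qquad\text{for all }\lambda\in Q^\vee .
\end{equation}
Take $\lambda$ to generate a maximal cyclic subgroup $C$. Then (\ref{fourier}) says that $n_C=|C|/|Q|$. As $n_C$ is an integer, $C=Q^\vee$ and $n_C=1$. For a proper subgroup $C$ of $Q^\vee$, we apply (\ref{fourier}) to a generator of $C$, and find that $n_C=0$ by descending induction on $|C|$. Two characters of $Q$ generate the same subgroup exactly when they have the same kernel, and the generators of $Q^\vee$ have trivial kernel. This proves (ii).

We now prove (i) in general. Write $V=V_1\oplus\dots\oplus V_k$ and $G=G_1\times\dots\times G_k$, with $G_l$ irreducible on $V_l$. The group $T$ permutes the factors of $V/G=\prod_lV_l/G_l$ transitively. Let $T_1$ be the stabiliser of the first factor, and $Y_1$ the analogue of $Y$ for $G_1$ on $V_1$, so that $Y\simeq\Ind_{T_1}^TY_1$.

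Let $A\subset T$ be regular. Then $A\cap T_1$ fixes a regular point of $V_1/G_1$. By the irreducible case, there is a character $\chi$ of $T_1$ which occurs in $Y_1$, is trivial on $A\cap T_1$, and whose kernel fixes a regular point $x_1$ of $V_1/G_1$. Extend $\chi$ to $AT_1$ by making it trivial on $A$, and then extend it to $T$, which is possible as $K^\times$ is divisible. By Frobenius reciprocity the resulting character is one of the $\chi_i$. By (\ref{onto}), $\Ker\chi_i$ permutes the factors transitively, and the stabiliser in it of the first factor is $\Ker\chi$. So the translates of $x_1$ under $\Ker\chi_i$ consist of one regular point in each $V_l/G_l$. They are the coordinates of a regular point of $V/G$ fixed by $\Ker\chi_i$, and $\Ker\chi_i$ contains $A$.
\end{proof}

\section{A regular vector for the whole normaliser}

When $G$ is a finite Coxeter group, a suitable vector of the fundamental chamber is fixed by all the diagram automorphisms. The next theorem is the analogue for arbitrary reflection groups.

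\begin{theorem}\label{whole}
Let $G$ be irreducible. There is a regular vector $v$ such that
$$\CN=K^\times\cdot G\cdot\CN_v$$
if and only if $G$ is not the group $G(4,2,2)$.
\end{theorem}

The following consequence is the form of \cite[7.1]{BLM} in which the regular vector does not depend on the coset. Here we allow $V^G\neq0$.

\begin{corollary}\label{general}
Let $G\subset\GL(V)$ be any finite reflection group. The following are equivalent.
\begin{enumerate}
\item[(1)] There is a regular vector $v$ such that for every $\gamma\in\CN$, some element of $zG\gamma$ fixes $v$, for a suitable $z\in\GL(V)$ centralising $G$.
\item[(2)] No irreducible factor of $G$ is $G(4,2,2)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Identify isomorphic irreducible factors with each other, so that $V=V^G\oplus\bigoplus_lV_l^{\oplus n_l}$ and $G=\prod_lG_l^{n_l}$. If $\CN_l$ is the normaliser of $G_l$ in $\GL(V_l)$, then $\CN=\GL(V^G)\times\prod_l\CN_l\wr\FS_{n_l}$, and the centraliser of $G$ is $\GL(V^G)\times\prod_l(K^\times)^{n_l}$. Given (2), let $v$ have component $0$ in $V^G$ and, in each copy of $V_l$, the same vector $v_l$ provided by Theorem \ref{whole}. Then (1) holds. Conversely, apply (1) to the elements $\gamma$ which act non-trivially on only one copy of $V_l$. We see that the component of $v$ in this copy has the property stated in Theorem \ref{whole} for $G_l$.
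\end{proof}

For irreducible $G$, the existence of $v$ as in Theorem \ref{whole} amounts to the condition
\begin{equation}\label{star}
\bN=\Lambda\cdot A\quad\text{for some regular subgroup }A .
\end{equation}
The next lemma does not depend on the classification.

\begin{lemma}\label{suffices}
Let $G$ be irreducible. Then $(\ref{star})$ holds in each of the following cases.
\begin{enumerate}
\item[(i)] $\bN$ is abelian; this is so, for instance, if $\bN/\Lambda$ is cyclic.
\item[(ii)] Some maximal regular number occurs only once among the degrees; this is so, for instance, if the degrees are pairwise distinct.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), apply Theorem \ref{degrees}(i) to the trivial subgroup of $T=\bN$, and use (\ref{onto}).

Let $d$ be a maximal regular number as in (ii), and let $\chi$ be the character of $\bN$ on the component of degree $d$ of $Y$, which is a line. Take $t\in\Ker\chi$, and put $T=\genby{t,\Lambda}$. By Theorem \ref{degrees}(i), the image of $\mu_d$ lies in a regular subgroup $\Ker\chi_i$ of $T$. Then $d$ divides $d_i$. Moreover $d_i$ is a regular number, because $\Ker\chi_i$ contains the image of $\mu_{d_i}$. Hence $d_i=d$, and $\chi_i$ is the restriction of $\chi$ to $T$. It follows that $t\in\Ker\chi_i$, so $t$ is regular.

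Thus every element of $\Ker\chi$ is regular, and by Theorem \ref{criterion} the group $\Ker\chi$ is regular. Since $\chi(\Lambda)=K^\times$, we obtain (\ref{star}). The last clause of (ii) follows from Corollary \ref{untwisted}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{whole}]
If $r=1$, then $\bN=\Lambda$ and there is nothing to prove.

Let $r=2$. The image $\bar G$ of $G$ in $\PGL(V)$ is not cyclic, as $G$ is irreducible. So the covering $\BP(V)\to\BP(V)/\bar G\simeq\BP^1$ has three branch points, with ramification indices $(2,2,n)$, $(2,3,3)$, $(2,3,4)$ or $(2,3,5)$. The group $\bN/\Lambda=\CN/K^\times G$ acts faithfully on $\BP(V)/\bar G$ and permutes these points, so it embeds in $\FS_3$. If its image is a proper subgroup, it is cyclic, and Lemma \ref{suffices}(i) applies.

Suppose that $\bN/\Lambda\simeq\FS_3$. Then the three indices are equal, so $\bar G$ is the Klein four-group, and $\CN$ permutes transitively the six lines of $V$ fixed by its involutions. Every reflection of $G$ has order $2$, and its two eigenlines are the fixed lines of one of these involutions. By transitivity all six such reflections lie in $G$. In a suitable basis they are
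$$\pm\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
\pm\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
\pm\begin{pmatrix}0&-\sqrt{-1}\\ \sqrt{-1}&0\end{pmatrix},$$
and so $G=G(4,2,2)$.

Conversely, let $G=G(4,2,2)$. The normaliser of $\bar G$ in $\PGL(V)$ is isomorphic to $\FS_4$ and permutes these six reflections, whence $\bN/\Lambda\simeq\FS_3$. A finite subgroup of $\PGL_2(K)$ with a fixed point on $\BP^1$ is cyclic. So $\bN/\Lambda$ fixes no point of $\BP(V)/\bar G$, and there is no vector $v$ as required.

Finally let $r\geq3$. By \cite{ST}, either the degrees of $G$ are pairwise distinct, and Lemma \ref{suffices}(ii) applies, or $G=G(de,e,r)$ with $de>1$.

If $d=1$, the degrees are $e,2e,\dots,(r-1)e,r$ and the codegrees are $0,e,\dots,(r-2)e,(r-1)e-r$. The number $(r-1)e$ exceeds every other degree and every codegree, and only one codegree is zero. By Theorem \ref{criterion} it is a regular number. It is maximal because each regular number divides a degree, and so Lemma \ref{suffices}(ii) applies.

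If $d>1$, the $r$ coordinate hyperplanes form one $G$-orbit in $\CA$. The remaining hyperplanes $x_i=\xi x_j$ ($\xi\in\mu_{de}$) form a single orbit, of cardinality $de\,r(r-1)/2>r$. Therefore $\CN$ permutes the coordinate hyperplanes, and consists of monomial matrices. As it also permutes the hyperplanes $x_i=\xi x_j$, we have $\CN=K^\times G(de,1,r)$. (This agrees with the description of the normalisers in \cite[3.13]{BMM} and \cite[\S3]{MM}.) Since $G(de,1,r)/G$ is cyclic, Lemma \ref{suffices}(i) applies.
\end{proof}

\begin{remark}
With $v$ as in Theorem \ref{whole}, the group $\Gamma=\CN_v$ is finite and meets $G$ trivially, so that $\CN=K^\times\cdot(G\rtimes\Gamma)$. By \cite[4.6]{BLM}, the coinvariant algebra of $G$ is isomorphic to the permutation module $\Ind_\Gamma^{G\rtimes\Gamma}K$. Thus for irreducible $G\neq G(4,2,2)$, the realisation of the coinvariant algebra as the regular representation extends to a finite group which, together with the scalars, generates the whole normaliser.
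\end{remark}

\section*{Appendix; Positive characteristic}

Springer's description of the coinvariant algebra has analogues over every field, for groups whose invariants form a polynomial algebra (see \cite{BRSW}). The existence of regular eigenvalues does not extend to this setting.

Let $q$ be a power of an odd prime, let $V$ be the plane over $\overline{\BF}_q$, and put $G=\mu_{q+1}\cdot\SL_2(\BF_q)$. This group is irreducible. By Dickson's theorem, the invariants of $\SL_2(\BF_q)$ are generated by algebraically independent forms $f_1,f_2$ of degrees $q+1$ and $q^2-q$. Since $q^2-q\equiv2\pmod{q+1}$, the invariants of $G$ form the polynomial algebra on $f_1$ and $f_2^{(q+1)/2}$.

Each line defined over $\BF_q$ is fixed pointwise by a transvection in $G$. Each other line defined over $\BF_{q^2}$ is the $\lambda$-eigenline of some $c\in\SL_2(\BF_q)$, where $\lambda$ generates $\mu_{q+1}$, and is then fixed pointwise by the reflection $\lambda\inv c\in G$. So $G$ is generated by reflections, and every line defined over $\BF_{q^2}$ is a reflecting hyperplane.

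Now let $\gamma=\diag(\nu,1)$, where $\nu$ is a non-square in $\BF_q$. This element is semisimple and normalises $G$. Every element of $G\gamma$ is a scalar multiple of a matrix in $\GL_2(\BF_q)$ of determinant $\nu$. Such a matrix is not scalar, so its eigenlines are defined over $\BF_{q^2}$. Hence neither $G\gamma$ nor any scalar multiple of it has a regular eigenvalue.

\end{document}
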